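\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\nabla_\eps}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title[Prandtl expansions for steady MHD]{A short proof of the global-in-$x$ stability of Prandtl layer expansions for steady MHD flows over a moving plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ding, Ji and Lin on Prandtl expansions for steady two-dimensional MHD flows over a moving plate. The remainder is found by contraction, from one weighted estimate for the constant coefficient Oseen operator. The expansion holds at every order, with a sharper error bound. The statement needs one correction: the induction equation must carry a magnetic pressure. We show that without it the boundary conditions force the magnetic field to vanish identically.
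\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Formulation of the problem}
In the quarter plane $\Omega=[1,\infty)\times\mathbb R_+$ we study a velocity $\mathbf U=(U,V)$ and a magnetic field $\mathbf B=(H,G)$ governed by
\begin{equation}\label{mhd}
\begin{cases}
\mathbf U\cdot\nabla\mathbf U-\mathbf B\cdot\nabla\mathbf B+\nabla P=\eps\Delta\mathbf U,\\
\mathbf U\cdot\nabla\mathbf B-\mathbf B\cdot\nabla\mathbf U+\nabla\Pi=\eps\Delta\mathbf B,\\
\nabla\cdot\mathbf U=\nabla\cdot\mathbf B=0,
\end{cases}
\end{equation}
\begin{equation}\label{bc}
(\mathbf U,\mathbf B)|_{Y=0}=(1-\delta,0,0,0),\qquad
(\mathbf U,\mathbf B)\to(1,0,\sigma,0)\quad\text{as }Y\to\infty .
\end{equation}
Here $\delta>0$ and $\sigma\ge0$ are small. The magnetic pressure $\Pi$ is the multiplier for $\nabla\cdot\mathbf B=0$. It is absent from the statement in \cite{DJL}, and Proposition \ref{obstruction} shows that it cannot be dropped. By a solution we mean a bounded weak solution in $H^1_{loc}(\overline\Omega)$.

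Put $x=X$ and $y=Y/\sqrt\eps$. The Prandtl expansion of order $n$ is
\begin{equation}\label{expansion}
\Big(U,\frac V{\sqrt\eps},H,\frac G{\sqrt\eps}\Big)=(u_{app},v_{app},h_{app},g_{app})+\eps^{\frac n2+\gamma}(u,v,h,g),
\end{equation}
\[
u_{app}=1+u_p^0+\sum_{i=1}^n\eps^{\frac i2}(u_e^i+u_p^i),\qquad
v_{app}=v_p^0+\sum_{i=1}^n\eps^{\frac{i-1}2}(v_e^i+\sqrt\eps\,v_p^i),
\]
and likewise for $h_{app},g_{app}$, with $\sigma$ in place of $1$. The ideal correctors (index $e$) are functions of $(x,Y)$, and the layers (index $p$) are functions of $(x,y)$. All are divergence free and tend to zero far from the plate. Their boundary conditions are those of \cite{DJL}.

(i) On the plate, $(u_p^0,h_p^0)=-(\delta,\sigma)$, and for $1\le i\le n$,
\[
(v_e^i,g_e^i)=-(v_p^{i-1},g_p^{i-1}),\qquad (u_p^i,h_p^i)=-(u_e^i,h_e^i).
\]

(ii) At $x=1$, $(u_p^i,h_p^i)=(u_0^i,h_0^i)(y)$ for $0\le i\le n$. These data are Schwartz functions on $[0,\infty)$ and satisfy the parabolic compatibility conditions at the corner, which are written out in Section \ref{s2}. Only the leading data are small:
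\begin{equation}\label{small}
\delta+\sigma+\sum_{j\le3}\|\langle y\rangle^2\p_y^j(u_0^0,h_0^0)\|_{L^\infty}\le\eta .
\end{equation}

(iii) The last layer is then modified so that $v_p^n=g_p^n=0$ on the plate. As in \cite{DJL}, the modification alters its in-flow value.

(iv) The remainder $(u,v,h,g)$ vanishes on $\p\Omega$, as $x\to\infty$, and as $y\to\infty$.

\subsection{Literature reviews}
For steady Navier--Stokes flows over a moving plate, Guo and Nguyen \cite{GN} justified the Prandtl expansion on a short interval by coupling an energy estimate with a positivity estimate. Iyer \cite{Iyer} obtained the global result for small $\delta$. Plates at rest are treated in \cite{GI,IM}, and the three-dimensional axisymmetric problem in \cite{GLMZ}.

For steady MHD with a perfectly conducting wall and a nondegenerate tangential field, see \cite{DLX} for a moving plate and \cite{LYZ} for shear flows over a plate at rest. Ding, Ji and Lin \cite{DJL} adapted Iyer's method to the conditions \eqref{bc}. The works closest to ours are \cite{Iyer} and \cite{DJL}, and we know of no later simplification of either.

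Both use the von Mises transformation and a self-similar front for the leading layer. For the remainder they use energy and positivity estimates at three levels of derivatives, and elliptic estimates near the corner. Existence comes from a compactness argument for an auxiliary system. None of these steps is needed below, apart from the lowest pair of estimates, which we use only with constant coefficients.

\subsection{Main result and comments}
\begin{theorem}\label{main}
There is an absolute constant $\eta>0$ with the following property. Let $n\ge1$, $\gamma\ge0$, $\kappa>0$, and let the data be as in {\rm(ii)}. Then there are profiles satisfying {\rm(i)--(iii)} such that, for $0<\eps\le\eps_0$, problem \eqref{mhd}--\eqref{bc} has a solution of the form \eqref{expansion} on all of $\Omega$. Its remainder satisfies {\rm(iv)} and
\begin{equation}\label{estimate}
\|(u,h)x^{\frac14}\|_{L^\infty}+\eps^{\frac14}\|(v,g)x^{\frac12}\|_{L^\infty}\lesssim\eps^{\frac12-\gamma-\kappa}.
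\end{equation}
It is the only remainder that satisfies {\rm(iv)} and
\begin{equation}\label{class}
\begin{gathered}
\p_y(u,h)\in L^2(\Omega),\qquad x^{\frac12}\p_x(u,v,h,g)\in L^2(\Omega),\\
\eps^{\frac n2+\gamma}\big(|(u,h)|+x^{\frac12}|(v,g)|\big)\le\eta .
\end{gathered}
\end{equation}
If $\sigma=0$ and all $h_0^i$ vanish, then $\mathbf B=0$ and $\nabla\Pi=0$. The number $\eps_0$ and the constant in \eqref{estimate} depend only on $n$, $\kappa$ and finitely many Schwartz seminorms of the data.
\end{theorem}

\begin{corollary}\label{cor}
This solution satisfies, uniformly in $\Omega$,
\begin{align*}
|(U-1-u_p^0,\ H-\sigma-h_p^0)|\,X^{\frac14}&\lesssim\sqrt\eps,\\
|(V-\sqrt\eps\,v_p^0-\sqrt\eps\,v_e^1,\ G-\sqrt\eps\,g_p^0-\sqrt\eps\,g_e^1)|\,X^{\frac12}&\lesssim\eps .
\end{align*}
\end{corollary}

\begin{proposition}\label{obstruction}
Every solution of \eqref{mhd}--\eqref{bc} with $\Pi=0$ has $\mathbf B\equiv0$.
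\end{proposition}

\begin{proof}
Let $A=\int_0^YH$, so that $\mathbf B=(A_Y,-A_X)$. With $\Pi=0$, the induction equation says that $\mathbf U\cdot\nabla A-\eps\Delta A$ is constant. Test this against $\varphi(X,Y-L)$ with $\varphi\in C_c^\infty$, and let $L\to\infty$. Since $\mathbf U\to(1,0)$ and $\nabla A\to(0,\sigma)$ boundedly, the constant is zero.

Both $A$ and $\nabla A$ vanish on the plate. So the extension of $A$ by zero lies in $H^2_{loc}(\{X>1\})$, satisfies $\eps|\Delta A|\le\|\mathbf U\|_{L^\infty}|\nabla A|$, and vanishes for $Y<0$. By unique continuation \cite[\S17.2]{Hor}, an $H^2_{loc}$ solution of such an inequality in a connected open set is zero if it vanishes on a nonempty open subset.
\end{proof}

Some comments are in order.

(1) Theorem 1.1 of \cite{DJL} is stated with $\Pi=0$. By Proposition \ref{obstruction}, its conclusion is false in that form when $\sigma>0$, and also when $h_0^0\not\equiv0$ and $\eps$ is small. We therefore do not prove it literally for such data. The surplus condition appears in \cite[\S3.1]{DJL}, where $g_e^1=\sigma v_e^1$ is imposed although both wall values are already prescribed. That the Dirichlet condition on $\mathbf B$ is overdetermined without a pressure is a known observation, attributed to Lassner in \cite{BF}.

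System \eqref{mhd} is the one that \cite[\S6.2]{DJL} actually treats, because only the curl of the induction equation is solved there. Adding $\Pi$ loses nothing: if the problem with $\Pi=0$ has a solution in the class \eqref{class}, uniqueness shows that it is ours.

(2) With this correction, Theorem \ref{main} and Corollary \ref{cor} contain Theorem 1.1 and Corollary 1.1 of \cite{DJL}. The estimate there is
\[
\eps^{\frac n2+\gamma}\|(u,h)x^{\frac14}+\sqrt\eps\,(v,g)x^{\frac12}\|_{L^\infty}\lesssim\eps^{\frac14-\gamma-\kappa}
\]
for one large $n$, which is weaker than \eqref{estimate}. The class \eqref{class} contains the uniqueness class of \cite[Theorem 6.2]{DJL}. We need no sign condition on $\sigma+h_0^0$ and no relation between $\eps$ and $\delta,\sigma$. Our higher correctors differ from those of \cite{DJL} in two ways: we sort the errors by powers of $\sqrt\eps$, and we carry out (iii) without a cut-off. The case $\mathbf B=0$ is Iyer's global expansion.

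(3) The main point is the weight
\[
m=x^{-b}(x+y^2)^{2b},\qquad 0<b\ll1 .
\]
We test the Oseen equation with $m\psi$ and $xm\psi_x$, where $\psi$ is the stream function. For $m=1$ these are the multipliers of \cite{GN,Iyer}, and the weight $x^{-b}$ appears in Iyer's uniqueness proof. At $m=1$, both Hardy's inequality in $x$ and the decay $|v|\lesssim x^{-1/2}$ are borderline. Our weight is at least $x^b$, so there is decay to spare. Yet it decreases in $x$ outside the layer, and inside the layer its growth is absorbed by Hardy's inequality in $y$.

(4) The other tools are known. We use Els\"asser's variables \cite{Els}, Angenent's parameter trick \cite{Ang}, Seeley's extension \cite{See}, one-sided difference quotients as in Savar\'e \cite{Sav}, and an inequality of Brezis--Gallouet type \cite{BG}. The auxiliary layer pressure, and the use of a stream function to improve the decay of a layer, are taken from \cite{GN,Iyer}.

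\medskip\noindent{\bf Notation.}
Set $\nu=\sqrt\eps\le1$, $z=y/\sqrt x$, $\omega=x+y^2$, $\D=(\nu\p_x,\p_y)$ and $\Delta_\eps=\D\cdot\D$. The letter $C$ denotes absolute constants. Constants in $\lesssim$ may depend on the data and on the indices, but not on $\eps$.

From now on, unknowns are pairs $f=(f^+,f^-)$ belonging to the fields $\mathbf U\pm\mathbf B$. Thus $u_p^i$ now stands for $(u_p^i+h_p^i,\,u_p^i-h_p^i)$, and so on. Products are taken componentwise, and $f^*=(f^-,f^+)$. Write $\mathbf U\pm\mathbf B=(1\pm\sigma,0)+W^\pm$ with $W=(u,\nu v)$. Adding and subtracting the equations in \eqref{mhd} gives
\begin{equation}\label{els}
cW_x-\Delta_\eps W+\cN(W,W)+(p_x,\nu^{-1}p_y)=0,\qquad u_x+v_y=0,
\end{equation}
where $c=(1-\sigma,1+\sigma)$, $p^\pm=P\pm\Pi$ and $\cN(W,W')=u^*W'_x+v^*W'_y$. On the plate, $v=0$ and $u=d_0:=(-\delta-\sigma,-\delta+\sigma)$. We put
\[
[W]=\|u\|_{L^\infty}+\|x^{\frac12}v\|_{L^\infty}.
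\]
Finally, $\cP^a$ and $\cE^a$ are the spaces of smooth functions on $\overline\Omega$ such that, for all $k,j,l\ge0$, respectively
\[
|\p_x^k\p_y^jf|\lesssim x^{-a-k-\frac j2}\langle z\rangle^{-l}
\qquad\text{and}\qquad
|\p_x^k\p_Y^jf|\lesssim(x+Y)^{-a-k-j}.
\]

\section{Construction of the leading order boundary layer}\label{s2}
Let $Q(q,u)=q^*u_x-\big(\int_0^yq_x^*\big)u_y$. The leading layer $u_p^0$ and the higher layers solve, respectively,
\begin{gather}
cu_x-u_{yy}+Q(u,u)=0,\label{P0}\\
cu_x-u_{yy}+Q(u_p^0,u)+Q(u,u_p^0)=f,\label{P1}
\end{gather}
with $u(x,0)=d(x)$ and $u(1,y)=u_0(y)$. For \eqref{P0} we take $d=d_0$ and $u_0=u_0^0$. In all cases $v_p^i=\int_y^\infty\p_xu_p^i$. We treat the two equations together.

Differentiating either equation at $x=1$ determines the formal derivatives $u_k=\p_x^ku(1,\cdot)$ from
\begin{equation}\label{volterra}
\big(c+(u_0^0)^*\big)u_k-\p_yu_0^0\int_0^yu_k^*=\p_y^2u_{k-1}+\cdots .
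\end{equation}
The dots are Schwartz functions known from the earlier steps. This Volterra equation has a unique Schwartz solution. For \eqref{P0} and $k=1$ there are no dots, so \eqref{small} and Gronwall's inequality give $\|\langle y\rangle u_1\|_{H^1}\le C\eta$.

The data are \emph{compatible} if $u_k(0)=d^{(k)}(1)$ for all $k\ge0$. The $k$-th condition fixes $\p_y^{2k}u_0(0)$ in terms of lower derivatives, so compatible data exist. For \eqref{P0}, any datum equal to $d_0$ near $y=0$ is compatible.

\begin{theorem}\label{layer}
Assume \eqref{small} with $\eta$ small, and let $u_0$ be compatible and Schwartz.

{\rm(a)} Problem \eqref{P0} has a solution $u_p^0\in\cP^0$, and
\begin{equation}\label{small0}
|u_p^0|+x|\p_xu_p^0|+y|\p_yu_p^0|+x^{\frac12}|v_p^0|\le C\eta .
\end{equation}

{\rm(b)} If $f\in\cP^{3/2}$ and $|d^{(k)}|\lesssim x^{-\frac12-k}$ for all $k$, then \eqref{P1} has a solution $u\in\cP^{1/2}$.
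\end{theorem}

We take $a=0$ in case (a) and $a=\frac12$ in case (b), and use the norms
\begin{align*}
\|f\|_{\cF_a}&=\sup_{R\ge1}R^{a-\frac14}\Big(\int_R^{2R}\!\!\int_0^\infty\omega f^2\Big)^{\frac12},\\
\|u\|_{\cB_a}&=\sup_{x\ge1}x^{a-\frac34}\Big(\int_0^\infty\omega(u^2+xu_y^2)\,dy\Big)^{\frac12}+\|u_x\|_{\cF_a}+\|u_{yy}\|_{\cF_a}.
\end{align*}
For fixed $x$ we have the elementary inequalities
\begin{equation}\label{emb}
\sup_y\omega f^2\le Cx^{-\frac12}\int\omega(f^2+xf_y^2)\,dy,\qquad
\|f\|_{L^1_y}^2\le Cx^{-\frac12}\int\omega f^2\,dy .
\end{equation}
On $R\le x\le2R$, they bound $q$ in $L^\infty$ and $\int_0^yq_x$ in $L^2_xL^\infty_y$ by $CR^{-a}\|q\|_{\cB_a}$. Hence
\begin{equation}\label{bil}
\|Q(q,u)\|_{\cF_{a+a'}}\le C\|q\|_{\cB_a}\|u\|_{\cB_{a'}}.
\end{equation}

\begin{lemma}\label{heat}
Let $a\in\{0,\frac12\}$ and $u_0(0)=d(1)$. The solution of $u_x-u_{yy}=f$ with data $d,u_0$ satisfies
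\[
\|u\|_{\cB_a}\le C\Big(\|f\|_{\cF_a}+\sup_xx^a(|d|+x|d'|)+\|\langle y\rangle u_0\|_{H^1}\Big).
\]
\end{lemma}

\begin{proof}
After subtracting $d(x)e^{-z}$ we may assume $d=0$. Then $\phi=\int_y^\infty u$ solves $\phi_x-\phi_{yy}=\int_y^\infty f$ with $\phi_y(x,0)=0$. Multiply the two equations by $\omega u$ and $2\phi$, and use $\|\int_y^\infty f\|_{L^2_y}\le2\|yf\|_{L^2_y}$. For $E=\int(\omega u^2+2\phi^2)\,dy$ we get
\[
\tfrac12E'+\int\omega u_y^2\,dy+\tfrac12\int u^2\,dy\le CE^{\frac12}\|\omega^{\frac12}f\|_{L^2_y}.
\]
The multiplier $x\omega u_x$ gives
\[
\frac d{dx}\int x\omega u_y^2\,dy+\int x\omega u_x^2\,dy\le C\int\omega u_y^2\,dy+C\int x\omega f^2\,dy .
\]
Integrate both inequalities over $(1,R)$. Since $a<\frac34$, summing over dyadic intervals gives
\[
\Big(\int_1^R\|\omega^{\frac12}f\|_{L^2_y}\,dx\Big)^2+\int_1^R\!\!\int x\omega f^2\le CR^{\frac32-2a}\|f\|_{\cF_a}^2 .
\]
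This bounds $u$, $u_y$ and $u_x$, and the equation bounds $u_{yy}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{layer}]
{\bf Step 1. Existence.} Move $(c-1)u_x$ and the $Q$ terms to the right-hand side. By Lemma \ref{heat} and \eqref{bil}, problem \eqref{P0} becomes the fixed point equation of a contraction on a ball of $\cB_0$ whose radius is an absolute constant. The fixed point satisfies $\|u_p^0\|_{\cB_0}\le C\eta$. Problem \eqref{P1} is then solved by a contraction on all of $\cB_{1/2}$.

{\bf Step 2. Derivatives in $x$.} By Borel's lemma, continue $u$ to $\frac12\le x\le1$ as a smooth Schwartz-valued function with derivatives $u_k$ at $x=1$. Continue $f$ (which is zero in case (a)) and $d$ so that the equation and the wall condition hold there too. The continued $f$ is smooth by \eqref{volterra}, and the continued $d$ is smooth by compatibility.

For $\lambda\le1$ close to $1$, consider $u(\lambda x,y)$ on $x\ge1$. It solves the same problem with $c/\lambda$ and $Q/\lambda$ in place of $c$ and $Q$, with dilated coefficients, forcing and wall value, and with in-flow $u(\lambda,\cdot)$. All of these depend smoothly on $\lambda$ in the norms of Step 1. In case (a) the dilated function still has norm at most $C\eta$, so it lies in the ball of Step 1.

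The fixed point of a smooth family of uniform contractions is smooth in the parameter. Differentiating at $\lambda=1$ gives $\|x^k\p_x^ku\|_{\cB_a}\lesssim1$ for all $k$. In case (a), $xu_x$ solves \eqref{P1} with forcing $u_{yy}$, wall value $0$ and in-flow $u_1$. Lemma \ref{heat} and \eqref{bil} then give $\|xu_x\|_{\cB_0}\le C\eta$.

{\bf Step 3. Pointwise bounds.} Let $M=\|u\|_{\cB_a}+\|xu_x\|_{\cB_a}$. Sobolev's inequality in $x$ on dyadic intervals gives $\|\omega^{1/2}u_{yy}\|_{L^2_y}\le CMx^{-\frac14-a}$. So \eqref{emb} yields
\[
\langle z\rangle|u|+x|u_x|+\omega^{\frac12}|u_y|+x^{\frac12}\|u_x\|_{L^1_y}\le CMx^{-a}.
\]
This proves \eqref{small0}. The same inequality applies to each $x^k\p_x^ku$. Solving the equation for $u_{yy}$ and using induction on $j$, we find $|\p_x^k\p_y^ju|\lesssim x^{-a-k-\frac j2}$.

{\bf Step 4. Decay in $z$.} In both cases $Lu\in\cP^{a+1}$, where
\[
L=\big(c+(u_p^0)^*\big)\p_x-\Big(\int_0^y\p_x(u_p^0)^*\Big)\p_y-\p_y^2
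\]
acts on each component separately. Its first coefficient is at least $\frac34$, and its second is $O(x^{-1/2})$. For $l\ge4$ we therefore have $L(x^{-a}z^{-l})\ge x^{-a-1}z^{-l}$ in some region $z\ge z_l$. The maximum principle in that region gives $|u|\lesssim x^{-a}\langle z\rangle^{-l}$. Interpolating with Step 3 on the boxes $[x,2x]\times[y,y+\sqrt x]$, we conclude that $u\in\cP^a$.
\end{proof}

\section{Construction of the ideal MHD correctors}
In this section derivatives are taken in $(x,Y)$.

\begin{lemma}\label{euler}
Let $\mathbf f=(f_1,f_2)\in\cE^{3/2}$ and $|d^{(k)}|\lesssim x^{-\frac12-k}$ for all $k$. There are $(u,v)\in\cE^{1/2}$ and $p$ such that
\[
c\,\p_x(u,v)+\nabla p=\mathbf f,\qquad u_x+v_Y=0,\qquad v(x,0)=d(x).
\]
If $\mathbf f=0$, then $x^{1/2}|v|\le C\sup_xx^{1/2}|d|$.
\end{lemma}

\begin{proof}
By \cite{See} there are numbers $a_k$, $k\ge0$, with $\sum|a_k|2^{kj}<\infty$ and $\sum a_k(-2^k)^j=1$ for all $j\ge0$. Extend $\mathbf f$ to $x<1$ by $\sum a_k\mathbf f(1+2^k(1-x),Y)$, and $d$ in the same way. This preserves smoothness and each of the decay bounds.

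Now solve $c\Delta v=\p_xf_2-\p_Yf_1$ in the upper half plane, with $v(x,0)=d$. Let $(r,\vartheta)$ be polar coordinates about $(0,-1)$, with $|\vartheta|<\frac\pi2$ measured from the vertical. The function $\Phi=r^{-1/2}\cos\frac{3\vartheta}4$ is comparable to $r^{-1/2}$, and $-\Delta\Phi=\frac5{16}r^{-2}\Phi$. Exhausting the half plane with $\Phi$ as a barrier gives a solution with $|v|\lesssim r^{-1/2}$, and also the last assertion. Rescaled Schauder estimates give $v\in\cE^{1/2}$.

Put $u=\int_x^\infty v_Y\,dx'\in\cE^{1/2}$. Then $(u,v)$ is divergence free and $c\,\p_x(u,v)-\mathbf f$ is curl free.
\end{proof}

Once $u_p^0,\dots,u_p^{i-1}$ are known, the lemma defines $W_e^i=(u_e^i,v_e^i)\in\cE^{1/2}$ by
\begin{equation}\label{Ei}
c\,\p_xW_e^i+\nabla p_e^i=\Delta W_e^{i-2}-\sum_{0<j<i}(W_e^j)^*\cdot\nabla W_e^{i-j},\qquad
v_e^i(x,0)=-v_p^{i-1}(x,0),
\end{equation}
where $W_e^{-1}=W_e^0=0$. In particular $v_e^1$ is harmonic, and $x^{1/2}|v_e^1|\le C\eta$ by \eqref{small0}.

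\section{Construction of the approximate solutions}
\begin{theorem}\label{approx}
For small $\eps$ there is a divergence free field $W_s=(u_s,\nu v_s)$, built from profiles as in \eqref{expansion} and {\rm(i)--(iii)}, which equals $(d_0,0)$ on the plate and satisfies
\begin{equation}\label{coef}
[W_s]+\|x\p_xW_s\|_{L^\infty}+\|y\p_yW_s\|_{L^\infty}\le C\eta .
\end{equation}
For a suitable pressure, the left-hand side $\cR$ of \eqref{els} at $W_s$ satisfies
\begin{equation}\label{res}
|\cR|\lesssim\nu^{n+1}x^{-\frac32}\langle z\rangle^{-2}+\nu^{n+2}(x+\nu y)^{-2}.
\end{equation}
\end{theorem}

\begin{proof}
We take $u_s=u_e+u_p$, $v_s=v_e+v_p$ and the pressure $p_p+\sum\nu^ip_e^i$, where
\[
(u_e,\nu v_e)=\sum_{i=1}^{n+1}\nu^iW_e^i(x,\nu y),\qquad
(u_p,v_p)=\sum_{i=0}^{n+1}\nu^i(u_p^i,v_p^i).
\]
The layers $u_p^i\in\cP^{1/2}$, $i\ge1$, are chosen below. By \eqref{Ei}, the terms of $\cR$ that contain no layer add up to $O(\nu^{n+2}(x+\nu y)^{-2})$.

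The other terms of the second component are $\nu S+\nu^{-1}\p_yp_p$, where
\[
S=c\,v_{px}-\Delta_\eps v_p+u_s^*v_{px}+v_s^*v_{py}+u_p^*v_{ex}+v_p^*v_{ey}.
\]
We cancel them by taking $p_p=\nu^2\int_y^\infty S$. The wall conditions will give $v_s=-\int_0^y\p_xu_s$. The other terms of the first component are then
\[
I=c\,u_{px}-u_{pyy}+Q(u_p,u_p)+\nu J,
\]
\[
\nu J=Q(u_e,u_p)+u_p^*u_{ex}+v_p^*u_{ey}-\nu^2u_{pxx}+\p_xp_p .
\]

If $f\in\cE^a$ and $q\in\cP^{a'}$, then $\nu\mapsto f(x,\nu y)q$ is smooth from $[0,1]$ to $\cP^{a+a'}$. The operations $\p_x$ and $\p_y$ raise the index of $\cP^a$ by $1$ and $\frac12$. Multiplication by $y$ and $\int_y^\infty$ lower it by $\frac12$. Also $\int_0^yu_{ex}=y\int_0^1u_{ex}(x,sy)\,ds$, and $u_e$ carries a factor $\nu$. These rules show that $S$ and $J$ are smooth functions of $\nu\in[0,1]$ with values in $\cP^{3/2}$. The Taylor coefficient $J_{i-1}$ of $\nu^{i-1}$ in $J$ involves only $u_p^0,\dots,u_p^{i-1}$ and $W_e^1,\dots,W_e^i$.

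For $i=1,\dots,n$ in turn, define $W_e^i$ by \eqref{Ei}, and then $u_p^i$ by Theorem \ref{layer}(b) with
\[
f=-J_{i-1}-\sum_{0<j<i}Q(u_p^j,u_p^{i-j}),\qquad d=-u_e^i(x,0),\qquad u_0=u_0^i .
\]
Finally, define $W_e^{n+1}$ by \eqref{Ei} and put
\[
u_p^{n+1}=-u_e^{n+1}(x,0)\,(1-z)e^{-z}.
\]
This function has zero integral in $y$, so $v_p^{n+1}(x,0)=0$. Hence $W_s=(d_0,0)$ on the plate. The modified last layer of (iii) is
\[
(u_p^n+\nu u_e^{n+1}+\nu u_p^{n+1},\ \ v_p^n+v_e^{n+1}+\nu v_p^{n+1}).
\]

By \eqref{P0}, the terms of $I$ without a factor $\nu$ cancel, so $I$ is smooth in $\nu$ with values in $\cP^{3/2}$. Its Taylor coefficients vanish up to order $n$ by construction. Taylor's formula gives \eqref{res}.

In \eqref{coef}, every term is $O(\nu)$ except those bounded in \eqref{small0} and the term $x^{1/2}|v_e^1|\le C\eta$.
\end{proof}

\section{The global-in-$x$ stability: Proof of Theorem \ref{main}}
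\subsection{The linear stability estimates}
Consider the Oseen problem for a single field $w=(u,\nu v)$:
\[
w_x-\Delta_\eps w+(p_x,\nu^{-1}p_y)=F,\qquad u_x+v_y=0,\qquad w|_{\p\Omega}=0 .
\]
With $w=\D^\perp\psi=(\psi_y,-\nu\psi_x)$, it is equivalent by de Rham's theorem to
\begin{equation}\label{weak}
\mathfrak a(\psi,\phi):=\iint\big(\D^2\psi:\D^2\phi+\D\psi_x\cdot\D\phi\big)=\iint F\cdot\D^\perp\phi
\end{equation}
for all test functions $\phi$ supported in the interior of $\Omega$.

Let $0<b\le\frac18$, $\theta\in\{0,2b\}$ and $m=x^{-b}\omega^\theta$. The value $\theta=0$ serves only for uniqueness. Write $\|f\|_\mu^2=\iint\mu|f|^2$ and
\[
N_0=\|\D\psi\|_{m/x},\qquad N_1=\|\D^2\psi\|_m,\qquad N_2=\|\D\psi_x\|_{xm}.
\]
Let $\cX_\theta$ be the space of $\psi\in H^2_{loc}(\mathbb R^2)$ that vanish outside $\Omega$ and have finite norm $N_0+N_1+N_2$. Let $\cY_\theta$ be the space with norm $\|F\|_{xm}$. With $\zeta=\nu/x+1/y$, Lemma \ref{hardy} gives
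\begin{equation}\label{H}
\|\zeta\psi\|_{m/x}\le CN_0,\qquad\|\D\psi/y\|_m\le CN_1,\qquad\|\psi_x/y\|_{xm}\le CN_2 .
\end{equation}
Test functions are dense in $\cX_\theta$: cut off in $x$ and then in $y$ using \eqref{H}, translate inward, and mollify. We write $\tau_tf(x,y)=f(x-t,y)$.

\begin{proposition}\label{oseen}
There is an absolute $b>0$ such that, for every $F\in\cY_\theta$, problem \eqref{weak} has exactly one solution $\psi\in\cX_\theta$, and $\|\psi\|_{\cX_\theta}\le C\|F\|_{\cY_\theta}$.
\end{proposition}

\begin{proof}
Let $\psi\in\cX_\theta$ be any solution, and put $K=\|F\|_{xm}$. Until $b$ is fixed, $C$ does not depend on $b$. We have
\begin{equation}\label{m}
-m_x=\frac{bm}x-\frac{\theta m}\omega,\qquad
|\p_x^k\p_y^jm|\le Cb\,x^{-k}\omega^{-\frac j2}m\quad(1\le k+j\le2).
\end{equation}

{\bf Step 1. Energy estimate.} By \eqref{m},
\[
|\D m|\le Cb\,m\min(\zeta,x^{-\frac12}),\qquad|\D^2m|\le Cb\,m\,x^{-\frac12}\zeta .
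\]
Together with \eqref{H} and density, this shows that \eqref{weak} holds for every $\phi\in m\cX_\theta$. The choice $\phi=m\psi$ gives
\[
N_1^2-\tfrac12\iint m_x|\D\psi|^2\le Cb(N_1+N_2)N_0+CKN_0 .
\]
Since $\omega\ge y^2$, \eqref{m} and \eqref{H} show that the second term on the left is at least $\frac b2N_0^2-CbN_1^2$. For small $b$, therefore,
\begin{equation}\label{E}
N_1^2+bN_0^2\le Cb(N_1+N_2)N_0+CKN_0 .
\end{equation}

{\bf Step 2. Positivity estimate.} Let $\rho=xm\,\chi(x/R)$, where $\chi\in C_c^\infty(\mathbb R)$ is nonnegative and equals $1$ near $0$. For $t>0$ put $\phi_t=(\psi-\tau_t\psi)/t$. The shift is downstream, so $\phi_t$ vanishes outside $\Omega$ and $\rho\phi_t\in m\cX_\theta$. From $A:(A-A')\ge\frac12(|A|^2-|A'|^2)$ we get
\[
\iint\rho\,\D^2\psi:\D^2\phi_t\ge-\frac12\iint\frac{\rho(x+t,y)-\rho(x,y)}t\,|\D^2\psi|^2 .
\]
Test \eqref{weak} with $\rho\phi_t$, use this inequality, and let $t\to0$. The result is
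\begin{equation}\label{pos}
\begin{split}
\iint\D\psi_x\cdot\D(\rho\psi_x)\le{}&\frac12\iint\rho_x|\D^2\psi|^2+\iint F\cdot\D^\perp(\rho\psi_x)\\
&+\iint|\D^2\psi|\big(2|\D\rho||\D\psi_x|+|\D^2\rho||\psi_x|\big).
\end{split}
\end{equation}
For $\rho=xm$, \eqref{m} gives
\begin{gather*}
|\rho_x|\le Cm,\qquad|\rho_y|\le Cb\,xm\,\omega^{-\frac12},\qquad|\rho_{xx}|\le Cb\,m/x,\\
|\D^2\rho|\le Cb\,m\big(\nu x^{-\frac12}+x^{\frac12}/y\big).
\end{gather*}
With the cut-off, the same bounds hold without the factor $b$, uniformly in $R$. By \eqref{H} and dominated convergence, \eqref{pos} thus holds for $\rho=xm$. Its left-hand side is then
\[
N_2^2+\iint\rho_y\psi_x\psi_{xy}-\frac{\nu^2}2\iint\rho_{xx}\psi_x^2\ge(1-Cb)N_2^2-CbN_0^2 .
\]
Its right-hand side is at most $CN_1(N_1+N_2+bN_0)+CK(N_0+N_2)$. Hence
\begin{equation}\label{P}
N_2^2\le C(N_1^2+bN_0^2)+CK(N_0+N_2).
\end{equation}

Put $N^2=bN_0^2+N_1^2+N_2^2$. Then $bN_0\le\sqrt b\,N$, so \eqref{E} and \eqref{P} give
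\[
N^2\le C\sqrt b\,N^2+Cb^{-\frac12}KN .
\]
Fix $b$ so small that the first term is absorbed. This proves the estimate, and with it uniqueness.

{\bf Step 3. Existence.} By density we may assume $F\in C_c^\infty$. On the strip $\Omega\cap\{y<\beta\}$ the form $\mathfrak a$ is bounded and coercive on $H_0^2$, by Poincar\'e's inequality and the antisymmetry of its second term. So is $\mathfrak a(e^{-\lambda x}\cdot,e^{\lambda x}\cdot)$ for small $\lambda>0$. The Lax--Milgram lemma gives a solution $\psi_\beta$ in the strip with $e^{\lambda x}\psi_\beta\in H_0^2$. In particular $\psi_\beta\in\cX_\theta$. The multipliers of Steps 1 and 2 are supported in the strip, so $\|\psi_\beta\|_{\cX_\theta}\le CK$. A weak limit as $\beta\to\infty$ solves \eqref{weak}.
\end{proof}

We write $TF=\D^\perp\psi$. Since $\cX_{2b}\subset\cX_0$, the two values of $\theta$ give the same operator on $\cY_{2b}$.

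\begin{lemma}\label{sup}
Let $F\in\cY_{2b}$ and $\kappa>0$. Then $TF=(u,\nu v)$ is continuous, tends to zero as $y\to\infty$, and satisfies
\[
\|x^{\frac14}u\|_{L^\infty}+\eps^{\frac14}\|x^{\frac12}v\|_{L^\infty}\le C_\kappa\eps^{-\kappa}\|F\|_{\cY_{2b}}.
\]
\end{lemma}

\begin{proof}
We may assume $\|F\|_{\cY_{2b}}=1$ and $\kappa\le b/4$. Put $w=TF$. Here $m\ge x^b\ge1$, so \eqref{weak} holds for all $\phi\in\cX_{2b}$. The choice $\phi=\psi-\tau_t\psi$ gives
\[
\tfrac12\|\D(w-\tau_tw)\|_{L^2}^2=\iint(F-w_x)\cdot(w-\tau_tw)\le t\,\|F-w_x\|_{L^2}\|w_x\|_{L^2}\le Ct .
\]
Let $\chi_R=\chi(x/R)$, where now $\chi\in C_c^\infty(\frac12,2)$, $\chi(1)=1$ and $R\ge1$. By the last inequality and Proposition \ref{oseen}, Lemma \ref{sob} applies to $\chi_Ru$ and $\chi_Rv$ with $M=C\eps^{-1}R^{1/2}$. Proposition \ref{oseen} and $v_y=-u_x$ also give
\begin{gather*}
\|\p_y(\chi_Ru)\|_{L^2}\le CR^{-\frac b2},\\
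\|\p_x(\chi_Ru)\|_{L^2}+\|\p_y(\chi_Rv)\|_{L^2}+\nu\|\p_x(\chi_Rv)\|_{L^2}\le CR^{-\frac12-\frac b2}.
\end{gather*}
Therefore
\[
|u(R,y)|\le C_\kappa\big(R^{-\frac14-\frac b2}\big)^{1-\kappa}M^\kappa,\qquad
|v(R,y)|\le C_\kappa\big(\eps^{-\frac14}R^{-\frac12-\frac b2}\big)^{1-\kappa}M^\kappa .
\]
Since $\kappa\le b/4$, the spare factor $R^{-b/2}$ absorbs the loss in $R$.
\end{proof}

\subsection{Nonlinear stability}
\begin{proof}[Proof of Theorem \ref{main}]
We return to pairs, with $T$ acting on each component. The field $W_s+w$ solves \eqref{els} exactly when $w$ solves the Oseen problem with
\begin{equation}\label{fix}
F=-\cR-\cM w-\cN(w,w),\qquad\cM w=(c-1)w_x+\cN(W_s,w)+\cN(w,W_s).
\end{equation}
For $w=(u,\nu v)=\D^\perp\psi$, any field $w'$ and either $\theta$, we have
\begin{align*}
\|\cN(w',w)\|_{xm}&\le C[w'](N_1+N_2),\\
\|\cN(w,W_s)\|_{xm}&\le\|x\p_xW_s\|_{L^\infty}\|u\|_{m/x}+\|y\p_yW_s\|_{L^\infty}\|v/y\|_{xm}.
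\end{align*}
By \eqref{coef}, \eqref{H} and Proposition \ref{oseen}, it follows that
\begin{equation}\label{ops}
\|\cM TF\|_{\cY_\theta}\le C\eta\|F\|_{\cY_\theta},\qquad
\|\cN(w',TF)\|_{\cY_\theta}\le C[w']\,\|F\|_{\cY_\theta}.
\end{equation}
For $\theta=2b$ we have $xm=x^{1+b}\langle z\rangle^{4b}\le\nu^{-4b}(x+\nu y)^{1+3b}$. As $b\le\frac18$, \eqref{res} gives
\[
\|\cR\|_{\cY_{2b}}\lesssim\nu^{n+1}+\nu^{n+\frac32-2b}\lesssim\eps^{\frac{n+1}2}.
\]

{\bf Existence.} Put $w=TF$ in \eqref{fix}. By Lemma \ref{sup}, $[TF]\le C\eps^{-1/2}\|F\|_{\cY_{2b}}$. So for small $\eta$ and $\eps$, \eqref{ops} shows that the right-hand side of \eqref{fix} is a contraction of the ball
\[
\|F\|_{\cY_{2b}}\le2\|\cR\|_{\cY_{2b}}.
\]
Its fixed point gives a solution of \eqref{mhd}--\eqref{bc}. Lemma \ref{sup} gives (iv) and, after division by $\eps^{\frac n2+\gamma}$, the estimate \eqref{estimate}. Together with Proposition \ref{oseen} it also gives \eqref{class}.

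If $\sigma=0$ and all $h_0^i$ vanish, the two components of every pair agree at each step of the construction. Then $\mathbf B=0$ and $\nabla\Pi=0$.

{\bf Uniqueness.} Let $w$ come from any remainder satisfying (iv) and \eqref{class}. For $\theta=0$, its stream function $\psi=\int_0^yu$ has finite $N_1$ and $N_2$. Lemma \ref{hardy} with $\mu=x^{1-b}$ gives $N_0\le\frac2bN_2$. Thus $\psi\in\cX_0$, the function $F$ in \eqref{fix} lies in $\cY_0$, and $w=TF$.

Now keep $w$ fixed in the first argument of $\cN$, and read \eqref{fix} as the linear equation
\[
F+\big(\cM+\cN(w,\cdot)\big)TF=-\cR .
\]
Since $[w]\le C\eta$, \eqref{ops} shows that $(\cM+\cN(w,\cdot))T$ has norm at most $\frac12$ on both $\cY_0$ and $\cY_{2b}$. Hence $F$ is the sum of the Neumann series, and $\|F\|_{\cY_{2b}}\le2\|\cR\|_{\cY_{2b}}$. So $F$ is the fixed point found above.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
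By construction, $|u_s-u_p^0|+|v_s-v_p^0-v_e^1|\lesssim\nu x^{-1/2}$. Add \eqref{estimate} with $\gamma=0$ and $\kappa=\frac14$, and use $n\ge1$.
\end{proof}

\appendix
\section{The Hardy and Sobolev inequalities}
\begin{lemma}\label{hardy}
Let $\mu>0$ satisfy $s\mu'\le\alpha\mu$ on $(s_0,\infty)$, where $s_0\ge0$ and $\alpha<1$, and let $\mu$ be continuous and positive at $s_0$. If $f(s_0)=0$, then
\[
\int_{s_0}^\infty\mu\frac{f^2}{s^2}\,ds\le\frac4{(1-\alpha)^2}\int_{s_0}^\infty\mu f'^2\,ds .
\]
\end{lemma}

\begin{proof}
Integrate by parts on $(s_0,L)$ and drop the boundary term at $L$, which has the good sign. This gives $(1-\alpha)\int\mu f^2/s^2\le2\int\mu ff'/s$. Apply the Cauchy--Schwarz inequality and let $L\to\infty$.
\end{proof}

The inequality $\|\int_y^\infty f\|_{L^2}\le2\|yf\|_{L^2}$ used in Lemma \ref{heat} is the dual of the case $\mu=1$.

\begin{lemma}\label{sob}
Let $\|f\|_{H^1(\mathbb R^2)}\le M$ and $\|\nabla(f-\tau_tf)\|_{L^2}\le Mt^{1/2}$ for $0<t\le1$. Then $f$ is continuous and tends to zero at infinity. For $0<\kappa<1$,
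\[
\|f\|_{L^\infty}\le C_\kappa\big(\|f_x\|_{L^2}\|f_y\|_{L^2}\big)^{\frac{1-\kappa}2}M^\kappa .
\]
\end{lemma}

\begin{proof}
Let $\Sigma_j=\{\xi\in\mathbb R^2:2^j\le|\xi_1|<2^{j+1}\}$ for $j\in\mathbb Z$. For every $\lambda>0$ we have $\int_{\Sigma_j}(\lambda\xi_1^2+\lambda^{-1}\xi_2^2)^{-1}d\xi=2\pi\log2$. The Cauchy--Schwarz inequality with the best $\lambda$ gives
\[
\int_{\Sigma_j}|\hat f|\le C\|\xi_1\hat f\|_{L^2(\Sigma_j)}^{\frac12}\|\xi_2\hat f\|_{L^2(\Sigma_j)}^{\frac12}.
\]
This is at most $C(\|f_x\|_{L^2}\|f_y\|_{L^2})^{1/2}$. It is also at most $C2^{-|j|/2}M$: use the first hypothesis for $j<0$, and the second with $t=2^{-j}$ for $j\ge0$. Interpolating between the two bounds and summing over $j$ bounds $\|\hat f\|_{L^1}$, which proves all the assertions.
\end{proof}

\end{document}
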